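# Colour Singlet Exchange Between Jets with Super-Leading Logarithms Resummed

Claude

*Autonomous unpublished manuscript*

**Abstract:** The fraction of dijet events with a rapidity gap is calculated with the gap Sudakov logarithms, initial-state collinear logarithms and Coulomb gluon exchanges summed together. The soft gluon evolution is reduced, at exact colour, to one diffusion equation on the colour group. This gives the gap fraction for all parton channels with two Coulomb gluons at exact colour, and the singlet exchange rate with any number of Coulomb gluons at leading colour. For a gap extending up to the jets, the Mueller–Tang cross section acquires a calculable factor smaller than one, and its inverse-square growth at small gap widths becomes logarithmic. After matching to BFKL, the rise at large rapidity intervals survives and begins earlier.

&nbsp;

Consider two partons $a$ and $b$, from hadrons or from a resolved photon, which scatter into jets of transverse momentum $Q$ separated by a large rapidity interval $\Delta\eta$. A gap event has no radiation with $k_T>Q_0$ in an interval of width $Y$ between the jets. If $w_a$ and $w_b$ are the distances from the edges of the gap to the jets, then $\Delta\eta=Y+w_a+w_b$. We use a fixed coupling and $N$ colours, and write

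$$L=\ln(Q/Q_0),\qquad \bar\alpha=N\alpha_s/\pi,\qquad z=\bar\alpha Y,\qquad D=N^2-1 .$$

A representation $R$ has dimension $d_R$ and Casimir $C_R$. The adjoint is called the octet for any $N$.

At lowest order one gluon is exchanged, with $d\sigma_0/d\hat t=4\pi\alpha_s^2C_aC_b/(D\hat t^2)$. All rates below are divided by this cross section. Colour that crosses the gap radiates into it, so wide gaps select singlet exchange. Its leading-logarithmic BFKL rate is [2,3]

$$f_{\rm MT}=\frac{4\alpha_s^2C_aC_b}{D}A(\bar\alpha\Delta\eta)^2,\qquad
A(z)=\frac1\pi\sum_{m\in\mathbb Z}\int_{-\infty}^{\infty}\frac{d\nu\;(\nu^2+m^2)\,e^{z\chi}}{[\nu^2+(m-\frac12)^2][\nu^2+(m+\frac12)^2]}, \tag{1}$$

where $\chi=2\psi(1)-2\,{\rm Re}\,\psi(\frac12+|m|+i\nu)$. Butterworth, Hayes, Seymour and Sinclair [1] put the large-$z$ form of (1) into HERWIG. With a fitted normalization factor of 30 they described the HERA data, and they predicted that the gap fraction rises towards 60% at large $\Delta\eta$. The jet vertices have since been calculated at next-to-leading order [4] and included in the cross section [5].

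A second approach sums logarithms of $Q_0$ [6], and was matched to BFKL in [7]. There the singlet is produced by a Coulomb gluon. Coulomb gluons also prevent the cancellation of radiation collinear to the beams, which gives super-leading logarithms [8,9]. The full dependence on $Y$ was found in [8] for one gluon outside the gap. Any number of collinear gluons was summed in [10], and any number of Coulomb gluons in [11], but only to first order in $Y$. The recent calculations [12] share this restriction, while [13] treat the colour evolution numerically.

The closest work is by Dasgupta, Fraley, Monni and Nabeebaccus [14]. They summed all orders in $Y$, with two Coulomb gluons, for the Drell–Yan process, and left jet production open. We obtain a closed equation which truncates none of the three expansions. We then solve it for dijets and find the resulting correction to (1).

Our input is the standard $k_T$-ordered evolution of the colour density matrix $\rho$ [8,15], in its soft-collinear form (compare eqs. (6)–(8) of [14]). With $\ell=\ln(Q/k_T)$ running from $0$ to $L$,

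$$\frac{d\rho}{d\ell}=-\frac zN\{\mathbf T_t^2,\rho\}-2i\alpha_s[\mathbf T_a\!\cdot\!\mathbf T_b,\rho]+\frac{2\alpha_s}{\pi}\int_{\rm out}\!dy\,\Big(J\rho J^\dagger-\tfrac12\{J^\dagger J,\rho\}\Big). \tag{2}$$

Here $\mathbf T_t$ is the total charge on $a$'s side of the gap, including $a$. The operator $J$ adds a gluon of colour $e$ at rapidity $y$. Its component $J^e$ is the charge of the incoming parton on that side plus that of all partons closer to the beam than $y$. The $y$ integral runs from the gap edge to the kinematic limit, so its length is $\ell+w_a$ on one side and $\ell+w_b$ on the other [8]. The gap fraction is $f={\rm Tr}\,\rho(L)$. The singlet exchange rate $f_1$ is the part of this trace with $\mathbf T_t^2=0$.

Equation (2) applies in the double-logarithmic limit, $\alpha_s\to0$ with $L$, $Y$ and $w_{a,b}$ at most of order $\alpha_s^{-1/2}$. It omits BFKL terms, and all single logarithms $\alpha_sL$ except the Coulomb term. That term is kept because it alone changes the colour exchanged across the gap.

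The difficulty with (2) is that the colour space grows with each emission. To remove the emitted gluons, let $\mathcal U$ rotate every parton on $a$'s side by $U\in SU(N)$, and define

$$\varrho(U,U')={\rm Tr}_{\rm out}\big[\,\mathcal U\rho\;\mathcal U'^\dagger\big].$$

The trace includes the colours, momenta and number of all outgoing partons. Thus $\varrho$ is a matrix in the colours of the two incoming partons only. Group variables were used for non-global logarithms in [16], but without Coulomb exchange. Each term of (2) closes on $\varrho$.

* The operator $\mathbf T_t$ generates $\mathcal U$. Hence $-\mathbf T_t^2$ becomes the group Laplacian $\nabla^2$, which has eigenvalue $-C_R$ on matrix elements of $R$.

* Moving $\mathcal U$ through $\mathbf T_a\cdot\mathbf T_b$ gives $V(U)=(UT_a^eU^\dagger)T_b^e$. This acts only on the incoming partons and comes out of the trace.

* An emission conserves the total colour on each side, so $\mathcal U$ passes through $J$ and $J^\dagger J$. When traced against a matrix $O$ of the incoming colours, the real and virtual terms replace $O$ by $-\frac12[J^e,[J^e,O]]$. Outgoing charges commute with $O$ and with $T_a$. On $a$'s side this leaves $\mathcal L_aO=-\frac12[T_a^e,[T_a^e,O]]$, the double commutator used in [14], and $\mathcal L_a$ is symmetric under the trace. Emission collinear to an outgoing parton has no $T_a$ in its current and drops out.

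Writing $V=V(U)$ and $V'=V(U')$, we find

$$\boxed{\;\frac{\partial\varrho}{\partial\ell}=\frac zN(\nabla^2+\nabla'^2)\varrho-2i\alpha_s(V\varrho-\varrho V')+\frac{2\alpha_s}{\pi}\big[(\ell+w_a)\mathcal L_a+(\ell+w_b)\mathcal L_b\big]\varrho\;} \tag{3}$$

This is an exact consequence of (2) for any hard process. For gluon exchange the Born colour tensor, read as a matrix from outgoing to incoming colours, is $\mathbf T_a\cdot\mathbf T_b$. Averaging over the group projects on the singlet. Therefore

$$\varrho\big|_{\ell=0}=\frac{VV'}{{\rm tr}\,V^2},\qquad f={\rm tr}\,\varrho(1,1)\big|_{\ell=L},\qquad f_1=\int dU\,dU'\;{\rm tr}\,\varrho\,\big|_{\ell=L}. \tag{4}$$

We first expand (3) in the Coulomb term. Complex conjugation reverses its sign, while $f$ and $f_1$ are real, so odd orders vanish. Each term of (3) generates a contraction in the trace norm maximized over $U,U'$. The initial matrix has norm at most one, and a Coulomb insertion has norm at most $4N\alpha_s$. By Duhamel's formula, stopping at second order makes an error of at most $(4N\alpha_sL)^4/24$. In the double-logarithmic limit this is $O(\alpha_s^2)$, whereas the second-order term is $O(\alpha_s)$.

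The other terms of (3) commute with each other. Define

$$x_a(\ell)=e^{-\bar\alpha(\ell^2/2+w_a\ell)},\qquad X=x_ax_b .$$

The collinear evolution $\Phi_a$ from $0$ to $\ell$ multiplies the part of a matrix in representation $S$ by $x_a^{C_S/N}$. It conserves the trace. Since $V$ and $V'$ are octets as functions of $U$ and $U'$, the zeroth order is $f=e^{-2zL}$.

At second order we place the exchanges at $\ell_1<\ell_2$ and project on a representation between them, as in [14]. Let the first act on the left; the other choice gives the complex conjugate. It produces

$$-2i\alpha_se^{-2z\ell_1}B,\qquad B=V\,\Phi_a\Phi_b(VV')/{\rm tr}\,V^2 .$$

This is an octet in $U'$, and in $U$ it has components $B_R$ with $R\subset8\otimes8$. Up to $\ell_2$ the Laplacians give $e^{-(z+z_R)(\ell_2-\ell_1)}$, where $z_R=zC_R/N$.

After the second exchange only the trace with $V-V'$ is needed. The collinear evolution between the exchanges can be moved onto this factor, which is an octet on each leg, and gives $X(\ell_2)/X(\ell_1)$. The functions ${\rm tr}\,VB_R$ and ${\rm tr}\,V'B_R$ are unchanged when $U$ and $U'$ are multiplied on the left by the same element, so $\nabla^2=\nabla'^2$ on them. The first is an octet in $U'$, and the second lies in $R$ in $U$. They are therefore damped at the rates $2z$ and $2z_R$. At $U=U'=1$ they have a common value $W_R$. Hence

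$$\begin{aligned}
f=e^{-2zL}+8\alpha_s^2\sum_{R\ne8}\int_0^L\!d\ell_2\int_0^{\ell_2}\!d\ell_1\;&W_R(\ell_1)\,\frac{X(\ell_2)}{X(\ell_1)}\,e^{-2z\ell_1-(z+z_R)(\ell_2-\ell_1)}\\
&\times\Big[e^{-2z_R(L-\ell_2)}-e^{-2z(L-\ell_2)}\Big].
\end{aligned} \tag{5}$$

The singlet rate $f_1$ is the $R=1$ term with only the first exponential in the bracket.

To evaluate $W_R$, let ${\rm tr}\,T^cT^d=\theta\,\delta^{cd}$ and define for each incoming parton

$$G^{cd,c'd'}=\theta^{-1}\,{\rm tr}\big[T^{c'}T^c\,\Phi(T^dT^{d'})\big].$$

This is an invariant matrix on $8\otimes8$, so it is a number $h_R$ on each $R\ne8$. We shall find equal values on conjugate representations. At $U=1$ the $R$ component of the two adjoint rotations in $B$ is the projector $P_R$, and ${\rm tr}\,V^2=D\theta_a\theta_b$. Thus

$$W_R=\frac{d_R}{D}\,h_R^a\,h_R^b . \tag{6}$$

For a quark or antiquark, $\Phi(O)=xO+(1-x)\,{\rm tr}\,O/N$. The product $t^ct^d$ contains only a singlet and an octet, so

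$$h_1=xC_F+\frac{1-x}{2N},\qquad h_R=\frac{1-x}{2N}\quad(R\ne1,8). \tag{7}$$

For a gluon we set $N=3$. Then $(T^cT^{c'})_{ij}=f_{cik}f_{c'jk}=\sum_S\lambda_S(P_S)_{cc',ij}$, with $\lambda_S=3-C_S/2$. It follows that

$$h_R=\tfrac13\sum_S\lambda_S^2\,x^{C_S/3}K_{RS},$$

where $K_{RS}$ is the eigenvalue on $R$ of $(P_S)_{cc',dd'}$, read as a matrix from $(cd)$ to $(c'd')$. Decuplet $S$ do not contribute because $\lambda_{10}=0$. Contraction gives $K_{1S}=d_S/8$. For $R=10,27$ the explicit projectors give $K_{R1}=1/8$ and $K_{R8_a}=\lambda_R/3$.

Two sum rules fix the remaining entries. The symmetric projectors add up to $\frac12(\delta_{cd}\delta_{c'd'}+\delta_{cd'}\delta_{c'd})$. Also $\sum_S\lambda_SP_S=f_{cdk}f_{c'd'k}$, which vanishes on these $R$. So

$$\tfrac18+K_{R8_s}+K_{R,27}=\mp\tfrac12,\qquad \tfrac38+\tfrac32(K_{R8_s}+K_{R8_a})-K_{R,27}=0,$$

with the upper sign for $R=10$. The pair $(K_{R8_s},K_{R,27})$ is $(-\frac25,-\frac9{40})$ for $R=10$ and $(\frac15,\frac7{40})$ for $R=27$. This completes (5) for every channel of QCD:

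| $R$ | $d_R$ | $C_R$ | $h_R$, quark | $h_R$, gluon |
|---|---|---|---|---|
| $1$ | 1 | 0 | $(1+7x)/6$ | $3(1+4x+3x^{8/3})/8$ |
| $10\oplus\overline{10}$ | 20 | 6 | $(1-x)/6$ | $3(5-4x-x^{8/3})/40$ |
| $27$ | 27 | 8 | $(1-x)/6$ | $(45-12x+7x^{8/3})/120$ |

The result can be checked at first order in $Y$. Take two quarks with $w_a=w_b=0$. Using (7) and $\sum_{R\subset8\otimes8}d_R(N-C_R)=-ND^2$, we get

$$\sum_R(N-C_R)W_R=\frac{1-N^2+2N^2x-2x^2}{4N}.$$

The integral in (5) then reproduces the whole octet series in eqs. (14) and (19) of the first paper of [10], whose logarithm differs from $L$ only at higher order in $Y$. The series begins

$$\frac{4C_F}{3\pi}\alpha_s^3YL^3-\frac{3N^2-4}{15\pi^2}\alpha_s^4YL^5+\frac{N(27N^2-44)}{630\pi^3}\alpha_s^5YL^7 .$$

The second and third terms are the four- and five-loop results of [8,9], summed over both sides of the gap.

Further pairs of Coulomb gluons are formally subleading, but each carries a factor $\pi^2$. Equation (3) lets us sum all of them in $f_1$ as $N\to\infty$ at fixed $\bar\alpha$.

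Represent a gluon by a fundamental and an antifundamental line. The extra singlet has no charge and does not contribute. Let $\mu=(i,k)$ and $\nu=(j,l)$ each label one line of $a$ and one of $b$. There are $n=1$, 2 or 4 such pairs. Set $\epsilon_\mu=1$ if the two lines are in conjugate representations, and $\epsilon_\mu=0$ otherwise. Then $2V=\sum_\mu c_\mu$ with $c_\mu=2(Ut_i^eU^\dagger)t_k^e$, and the Fierz identity gives

$$c_\mu^2=1-N^{-2}-\big[N\epsilon_\mu+2(1-2\epsilon_\mu)/N\big]c_\mu . \tag{8}$$

We now use the scalar product $\langle O_1,O_2\rangle=\int dU\,dU'\,{\rm tr}\,O_1^\dagger O_2/{\rm tr}\,1$, and rescale $\varrho$ so that $f_1=\langle1,\varrho\rangle$. The evolution (3) is again a contraction, because the Coulomb term is anti-Hermitian and the others are non-positive. Three estimates are needed.

1. For $\mu\ne\nu$ we have ${\rm tr}\,c_\mu={\rm tr}\,c_\mu c_\nu=0$. By (8), $c_\mu$ and $c_\mu c_\nu$ then have norm $1+O(N^{-2})$. Multiplying on the right by one primed $c$ preserves this, since $\int dU'c'^2_\mu=1-N^{-2}$. The adjoint statements hold with $U$ and $U'$ exchanged.

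2. For $\mu\neq\nu$ the average $\int dU\,c_\mu c_\nu=4(t_i\cdot t_j)(t_k\cdot t_l)/D$ has norm $O(1/N)$. Hence the products $c_\mu c'_\nu$ are orthonormal up to $O(1/N)$.

3. In norm, $(2/N)\mathcal L_a\,c_\mu c'_\nu=-(2-\delta_{ij})c_\mu c'_\nu+O(1/N)$. For $i=j$, the product $t^et^f$ is an octet apart from its trace, which carries a fraction $1/D$ of the squared norm. For $i\ne j$ it fills $8\otimes8$ uniformly, where the Casimir has mean $2N$ and variance $4N^2/D$.

Since $\alpha_s=\pi\bar\alpha/N$, these estimates and (8) show that

$$\varrho^{(0)}=\frac1n\sum_{\mu\nu}E_{\mu\nu}\,c_\mu c'_\nu,\qquad E_{\mu\nu}=e^{-2z\ell+i\pi\bar\alpha(\epsilon_\mu-\epsilon_\nu)\ell}\,x_a^{2-\delta_{ij}}x_b^{2-\delta_{kl}},$$

satisfies (3) and its initial condition up to $O(1/N)$. By contraction, $\|\varrho-\varrho^{(0)}\|=O(1/N)$.

Next project (3) on $c'_\nu$ and on $1$, with $m_\nu=\langle c'_\nu,\varrho\rangle$. The first projection involves the overlaps of $\varrho$ with $1$ and with $c'_\nu c'_\mu$ for $\mu\ne\nu$. These matrices do not depend on $U$, so they are orthogonal to $\varrho^{(0)}$ and the overlaps are $O(1/N)$. Therefore

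$$\frac{dm_\nu}{d\ell}=\Big(\frac{d\ln X}{d\ell}-z-i\pi\bar\alpha\epsilon_\nu\Big)m_\nu-\frac{i\alpha_s}{n}\sum_\mu E_{\mu\nu}+O(N^{-2}),\qquad
\frac{df_1}{d\ell}=2\,{\rm Re}\Big(i\alpha_s\sum_\nu m_\nu\Big).$$

The second equation is exact. Both $m_\nu$ and $f_1$ vanish at $\ell=0$, and integration gives

$$\begin{aligned}
f_1=\frac{2\alpha_s^2}{n}\sum_{\mu\nu}\int_0^L\!d\ell_2\int_0^{\ell_2}\!d\ell_1\;&e^{-z(\ell_1+\ell_2)}X(\ell_2)\,x_a(\ell_1)^{1-\delta_{ij}}x_b(\ell_1)^{1-\delta_{kl}}\\
&\times\cos\big[\pi\bar\alpha(\epsilon_\mu\ell_1-\epsilon_\nu\ell_2)\big]+O(N^{-3}).
\end{aligned} \tag{9}$$

The displayed term is of order $N^{-2}$. It contains all orders in the gap width, the collinear logarithms and the Coulomb exchanges. Every exchange beyond the second is in the cosine, and the rest of the integrand is positive. At leading colour these exchanges can therefore only lower the singlet rate.

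We return to (5) with $N=3$ to compare with Mueller and Tang. Take the geometry of [1], where the gap reaches the jet cones and $w_{a,b}$ are negligible. For a tight veto, $zL\to\infty$, only $f_1$ survives. With $u_i=z\ell_i$,

$$f=\frac{4\alpha_s^2C_aC_b}{D\,z^2}\,F_{ab}(\xi),\qquad \xi=\frac1{\bar\alpha Y^2}, \tag{10}$$

$$F_{ab}(\xi)=2\int_0^\infty\!du_2\int_0^{u_2}\!du_1\;e^{-u_1-u_2-\xi(u_2^2-u_1^2)}\,I_aI_b . \tag{11}$$

Here $I_q=(1+7x)/8$ and $I_g=(1+4x+3x^{8/3})/8$, evaluated at $x=e^{-\xi u_1^2/2}$.

In the same limit $z\to0$, so (1) is dominated by large $r^2=m^2+\nu^2$. There the integrand behaves as $r^{-2-2z}$, which gives $zA(z)\to1$. Thus **$F_{ab}$ is the ratio of the resummed singlet rate to the Mueller–Tang rate**. It differs from one because a collinear emission changes the colour of the incoming parton, and the second exchanged gluon is then less likely to neutralize the first.

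The integrand of (11) is positive and decreases with $\xi$, so $F_{ab}$ falls strictly from $F_{ab}(0)=1$. Putting $s=u_2-u_1$ gives

$$F_{ab}=\int_0^\infty ds\,e^{-s-\xi s^2}\big\langle e^{-2\xi su_1}I_aI_b\big\rangle .$$

The average has weight $2e^{-2u_1}$, so $\langle u_1\rangle=\langle u_1^2\rangle=\frac12$. Convexity gives $I_a\ge e^{-\gamma_a\xi u_1^2}$, with equality to first order in $\xi$, where $\gamma_q=\frac7{16}$ and $\gamma_g=\frac34$. Expanding, and applying Jensen's inequality to the average, we obtain

$$F_{ab}=1-\Big(3+\frac{\gamma_a+\gamma_b}{2}\Big)\xi+O(\xi^2),\qquad e^{-(\gamma_a+\gamma_b)\xi/2}M(1+\xi)\le F_{ab}\le M(1), \tag{12}$$

with $M(p)=\int_0^\infty ds\,e^{-ps-\xi s^2}$. The first-order coefficient is $55/16$, $115/32$ and $15/4$ for $qq$, $qg$ and $gg$.

Since $\xi=\bar\alpha/z^2$, a next-to-leading BFKL calculation such as [5] contains at most the linear term of (12). The higher terms matter. With $\alpha_s=0.25$ and $Y\simeq2.9$ we have $\xi=\frac12$. The linear approximation is then negative, while the bounds give $0.41<F_{qq}<0.66$.

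For large $\xi$, rescale $u_i=v_i/\sqrt\xi$ in (11). Every non-constant term of $I_aI_b$ gives a finite contribution to $\xi F_{ab}$ as $\xi\to\infty$. The constant term gives $\frac1{64}\int_0^\infty dr\,e^{-r/\sqrt\xi}(1-e^{-r^2})/r$, where $r=v_1+v_2$. Hence

$$f=\frac{\pi\alpha_sC_aC_b}{6}\Big[\frac1{128}\ln\frac1{\bar\alpha Y^2}+O(1)\Big],\qquad \bar\alpha Y^2\to0 . \tag{13}$$

In this region (1) grows as $1/Y^2$ when $Y$ decreases. The resummed gap fraction is instead nearly flat, and of order $\alpha_s$ up to the logarithm.

Hadron collider measurements often use a central gap much narrower than $\Delta\eta$. Let $Y$, $w_a$ and $w_b$ be comparable, with $\bar\alpha^{-1/2}\ll Y\ll\bar\alpha^{-1}$, and keep a tight veto. Then $x_a\to e^{-\bar\alpha w_a\ell}$ and the integrals in (5) are elementary. Writing $I_a=\sum_p\beta^a_px^p$,

$$\frac{f}{f_{\rm MT}}=2\Delta\eta\sum_{p,p'}\frac{\beta^a_p\,\beta^b_{p'}}{2Y+p\,w_a+p'w_b}. \tag{14}$$

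A term linear in $w_a$ was noticed in the next-to-leading vertex [5]. Equation (14) sums all powers of $w_{a,b}/Y$ and contains no factor of $\alpha_s$. For two quarks with $Y=w_a=w_b$ it equals $209/128$.

Finally, for the geometry of [1], the BFKL growth can be restored in the spirit of [7] by taking

$$f_1=\frac{4\alpha_s^2C_aC_b}{D}\,A(\bar\alpha Y)^2\,F_{ab}\Big(\frac1{\bar\alpha Y^2}\Big). \tag{15}$$

This product is a matching prescription. It reduces to (10) as $\alpha_s\to0$ at fixed $\xi$, and to (1) as $\alpha_s\to0$ at fixed $z$; we claim no further accuracy for it. The function $A$ is a positive superposition of exponentials and diverges at both ends, so it has a single minimum. The factor $F_{ab}$ increases with $Y$ and tends to one. The rate (15) is therefore already rising at the Mueller–Tang minimum, and it has the same growth at large $Y$.

We have not compared these results with data. Single logarithms, hadronization and remnant rescattering are omitted, and will be significant at present energies. In particular we derive neither the 60% limit nor the factor of 30 found in [1]. Within the stated accuracy, the gap fraction (5) and the singlet rate (9) have no free normalization. They show that the Mueller–Tang formula needs a correction of order one whenever $\bar\alpha Y^2$ is not large, or the gap covers only part of the interval between the jets.

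**References**

[1] J. M. Butterworth, M. E. Hayes, M. H. Seymour and L. E. Sinclair, *Rapidity Gaps Between Jets*, GLAS-PPE/96-04 (1996).

[2] A. H. Mueller and W.-K. Tang, Phys. Lett. B284 (1992) 123.

[3] L. Motyka, A. D. Martin and M. G. Ryskin, hep-ph/0110273; R. Enberg, G. Ingelman and L. Motyka, hep-ph/0111090.

[4] M. Hentschinski, J. D. Madrigal Martínez, B. Murdaca and A. Sabio Vera, arXiv:1406.5625 and arXiv:1409.6704.

[5] D. Colferai, F. Deganutti, T. G. Raben and C. Royon, arXiv:2304.09073.

[6] G. Oderda and G. Sterman, hep-ph/9806530.

[7] J. R. Forshaw, A. Kyrieleis and M. H. Seymour, hep-ph/0502086.

[8] J. R. Forshaw, A. Kyrieleis and M. H. Seymour, hep-ph/0604094 and arXiv:0808.1269.

[9] J. Keates and M. H. Seymour, arXiv:0902.0477.

[10] T. Becher, M. Neubert and D. Y. Shao, arXiv:2107.01212; T. Becher, M. Neubert, D. Y. Shao and M. Stillger, arXiv:2307.06359.

[11] P. Böer, M. Neubert and M. Stillger, arXiv:2307.11089; P. Böer, P. Hager, M. Neubert, M. Stillger and X. Xu, arXiv:2311.18811 and arXiv:2407.01691.

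[12] N. Schalch, arXiv:2609.34984; T. Becher, P. Hager, M. Neubert, N. Schalch, J. Scholze and D. Schwienbacher, arXiv:2611.03407.

[13] Z. Nagy and D. E. Soper, arXiv:1908.11420; J. R. Forshaw, S. Plätzer and F. T. González, arXiv:2502.12133; B. Chargeishvili, arXiv:2611.29072.

[14] M. Dasgupta, A. Fraley, P. F. Monni and S. Nabeebaccus, arXiv:2611.21763.

[15] R. Ángeles Martínez, M. De Angelis, J. R. Forshaw, S. Plätzer and M. H. Seymour, arXiv:1802.08531.

[16] H. Weigert, hep-ph/0312050; Y. Hatta and T. Ueda, arXiv:1304.6930 and arXiv:2011.04154.
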